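# Mesh-Independent Least-Squares Commutator Preconditioners for the Stokes and Oseen Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least-squares commutator (BFBt) preconditioner for incompressible flow deteriorates under mesh refinement when the walls are no-slip. The order of this deterioration, and whether a rescaling can remove it, have been studied mainly by experiment. We answer both questions. With a consistent diagonal mass matrix, the condition number for the Stokes problem is of exact order $h^{-1}$. Changing the diagonal scaling only in a wall layer of width $t$ leaves an eigenvalue of order at least $t^{-1}$. If the scaling is instead multiplied by the squared distance to the wall, cut off at the viscous length, the condition number is bounded uniformly in the mesh size, the viscosity and the time step. The bound depends on the domain only through its Hardy constant. For the Oseen equations the same scaling gives a mesh-independent GMRES rate at every fixed Reynolds number. The proofs rest on a mass-lumped discrete Hodge decomposition.

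## 1. Introduction

Stable mixed discretizations of the Oseen problem
$$\sigma u-\nu\Delta u+b\cdot\nabla u+\nabla p=f,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
lead to a saddle point matrix $\mathcal L$, which is commonly preconditioned by a block triangular matrix $\mathcal P$:
$$\mathcal L=\begin{pmatrix}F&B^T\\ B&0\end{pmatrix},\qquad \mathcal P=\begin{pmatrix}F&B^T\\ 0&-Y^{-1}\end{pmatrix}.\tag{1.1}$$
Here $\nu>0$ is the viscosity, $\sigma\ge0$ is an inverse time step, and $Y$ approximates the inverse of $S=BF^{-1}B^T$. A standard choice [6, 7, 8] is the least-squares commutator (LSC)
$$Y=(BHB^T)^{-1}\,BHFHB^T\,(BHB^T)^{-1},\tag{1.2}$$
where $H^{-1}$ is a diagonal approximation of the velocity mass matrix.

Elman [6] showed that (1.2) is exact for periodic problems with constant coefficients. With walls he observed mesh dependence and gave a partial analysis. The best general eigenvalue bound we know of is $O(h^{-2})$, in Olshanskii and Vassilevski [14]. They also designed a mesh-independent relative of (1.2), which uses vector Laplacian solves in place of the diagonal scaling. Elman and Tuminaro [9] and Rudi, Stadler, and Ghattas [15] reduced the mesh dependence by damping entries of $H$ next to the wall, with parameters chosen by experiment.

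This leaves two questions. What is the true order of the mesh dependence? Is there an equally cheap $H$ for which (1.2) is provably mesh independent? With $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, our answers are as follows.

1. Weighting $H$ by $\rho^2$, where
$$\rho=h+\min\{\delta,\sqrt{\nu/\sigma}\},\tag{1.3}$$
makes (1.2) a uniform preconditioner (Theorems 5.1 and 5.2).
2. The classical scaling gives a condition number of exact order $h^{-1}$ for elements such as $Q_2$–$Q_1$, and no diagonal modification confined to a fixed number of wall cells improves this order (Theorem 6.3).
3. For the MAC scheme, damping one of the two factors $H$ by $\varepsilon$ at the wall gives a condition number of exact order $1+\varepsilon/h$ (Theorem 3.2).

We start from an idea of Chen, Wu, Zhong, and Zhou [3]. They eliminate the auxiliary variable of a mixed method and lump its mass matrix, which produces a sparse vector Laplacian of the form $\operatorname{curl}\operatorname{curl}-\operatorname{grad}\operatorname{div}$. This operator commutes with the discrete gradient. They analyze it one Hodge component at a time, comparing each component with a continuous problem.

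For such an operator the LSC is exact. For the no-slip Laplacian, its quality is measured by the $H^1$ norm of a lumped Hodge projection. On $H_0^1$ we have
$$\|\nabla v\|^2=\|\operatorname{div}v\|^2+\|\operatorname{curl}v\|^2,$$
and the projection preserves the divergence, so only the curl is at issue. An ordinary gradient that is forced to vanish on the wall carries a vortex sheet there. A weighted gradient $v=\delta^2\nabla\phi$ satisfies $|\operatorname{curl}v|\le2|v|/\delta$. The weighted projection minimizes $\|v/\delta\|$, and Hardy's inequality controls that norm. Stokes elements have no discrete curl, so the main work is to prove a discrete substitute for this computation.

Degenerate weights are a known tool for the continuous divergence equation [4, 5]. Xin, Xie, and Gong [17] recently used the wall distance in a different preconditioner, a pressure norm for the symmetric Stokes problem. Our localization argument follows the pattern of Nitsche and Schatz [13].

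Section 2 sets up the discretization, and Section 3 treats the MAC scheme. Section 4 proves the discrete Gaffney inequality, from which Section 5 derives the uniform preconditioner. Section 6 gives sharp bounds for the classical scalings. Section 7 verifies our assumptions for standard elements.

## 2. Discretization

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded connected Lipschitz polygon or polyhedron. Its Hardy constant $C_\Omega$ is the best constant in
$$\|v/\delta\|\le C_\Omega\|\nabla v\|\qquad\text{for all }v\in H_0^1(\Omega).\tag{2.1}$$
It is finite. It equals $2$ for convex domains [12] and is at most $4$ for simply connected planar domains [2].

### 2.1. Finite Element Spaces

Let $\mathcal T_h$ be a conforming, shape regular and quasi-uniform mesh of simplices or parallelotopes. We use affine-equivalent finite elements whose local spaces contain $P_1$.

- The velocity space $V_h\subset H_0^1(\Omega)^n$ is a Lagrange space with interior nodes $x_i$, scalar basis $\varphi_i$ and interpolant $I_h$. We put $m_i=\int_\Omega\varphi_i$.
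- The pressure space $Q_h$ is either a continuous Lagrange space or fully discontinuous. We let $J$ denote nodal interpolation in the first case and the elementwise $L^2$ projection in the second.

Constants in $\lesssim$ and $\eqsim$ depend only on the reference elements, the mesh regularity, and the constants in (A.1) and (A.2) below. In Section 6 they may also depend on $\Omega$. For a set $U$, we write $U^+$ for its $Ch$-neighborhood in $\Omega$, where $C$ is such a constant and may grow from line to line.

The lumped inner product $\langle u,v\rangle=h^n\sum_iu(x_i)\cdot v(x_i)$ induces a norm equivalent to the $L^2$ norm on $V_h$. Define $D:Q_h\to V_h$ and a broken seminorm by
$$\langle Dq,v\rangle=-(q,\operatorname{div}v),\qquad |q|_{1,U}^2=\sum_{T\cap U\ne\emptyset}\Big(\|\nabla q\|_T^2+h^{-1}\|[q]\|^2_{\partial T\cap\Omega}\Big),$$
where $[q]$ is the jump. Write $|q|_1=|q|_{1,\Omega}$. In matrix terms, $B^T=h^nD$. We make two assumptions.

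**(A.1) Local stability.** For all $T\in\mathcal T_h$ and $q\in Q_h$, $\ |q|_{1,T}\lesssim\|Dq\|_{T^+}$.

**(A.2) Consistent lumping.** A symmetric matrix $K\eqsim I$, acting on each velocity component, is given. It satisfies $K_{ij}=0$ if $|x_i-x_j|>Ch$, and
$$\sum_jK_{ij}m_j=h^n\quad\text{if }\delta(x_i)\ge Ch.$$

If $m_i\eqsim h^n$, then $K=\operatorname{diag}(h^n/m_i)$ satisfies (A.2). This is ordinary mass lumping.

For a positive weight $w$, set
$$W=\operatorname{diag}(w(x_i)),\qquad K_w=W^{1/2}KW^{1/2},\qquad H=h^{-n}K_w.\tag{2.2}$$
Then $HB^T=K_wD$, and $H$ is diagonal whenever $K$ is. The classical scaling is $w=1$.

### 2.2. Discrete Hodge Decomposition

Let $A$ be the matrix of $\nu(\nabla u,\nabla v)+\sigma(u,v)$. Let $N$ be the matrix of $\frac12[(b\cdot\nabla u,v)-(b\cdot\nabla v,u)]$, with $b\in L^\infty$, and put $F=A+N$. By (A.1), the kernel of $B^T$ consists of the constants. Pressure matrices are always taken modulo constants.

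For any symmetric positive definite $H$, we have the $H^{-1}$-orthogonal Hodge decomposition
$$V_h=\ker B\oplus HB^TQ_h.$$
The projection onto the second summand is $P=EB$, where $E=HB^T(BHB^T)^{-1}$. Thus $BP=B$ and $Y=E^TFE$. Define
$$\|g\|_*=\min\{\|u\|_A:Bu=g\},\qquad \Lambda=\max_{u\ne0}\frac{\|Pu\|_A^2}{\|u\|_A^2}.$$

**Lemma 2.1.** *If $F=A$, the eigenvalues of $YS$ are the stationary values of $\|Eg\|_A^2/\|g\|_*^2$. They are at least $1$, and the largest is $\Lambda$.*

*Proof.* We have $g^TYg=\|Eg\|_A^2$ and $g^TS^{-1}g=\|g\|_*^2$. The quotient is at least $1$ because $BEg=g$. Its maximum is $\Lambda$ because $Eg=Pu$ whenever $Bu=g$. ∎

### 2.3. Poincaré Inequalities and Consistency

**Lemma 2.2.** *Let $q\in Q_h$.*

*(i) If $e\in H_0(\operatorname{div};\Omega)$ vanishes outside $U$, then*
$$|(q,\operatorname{div}e)|\lesssim|q|_{1,U^+}\big(\|e\|+h\|\operatorname{div}e\|\big).$$

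*(ii) Let $O\subset\Omega$ be a ball of radius $r\ge h$, and let $\bar q$ be the mean of $q$ on $O$. Then $\|q-\bar q\|_O\lesssim r|q|_{1,O^+}$. If $q$ vanishes outside $O$ and $\operatorname{dist}(O,\partial\Omega)\ge Ch$, then $\|q\|\lesssim r|q|_1$.*

*(iii) $\|Dq\|_U\lesssim|q|_{1,U^+}\lesssim h^{-1}\|q\|_{U^+}$.*

*(iv) If $\eta$ is Lipschitz, then*
$$\|DJ(\eta q)-I_h(\eta Dq)\|_U\lesssim\|\nabla\eta\|_\infty\|q\|_{U^+}.$$

*Proof.* Averaging at the vertices [11] gives $q^c\in H^1(\Omega)$ with
$$h^{-1}\|q-q^c\|_U+\|\nabla q^c\|_U\lesssim|q|_{1,U^+}.$$
For (i), write $(q,\operatorname{div}e)=(q-q^c,\operatorname{div}e)-(\nabla q^c,e)$. For (ii), apply the Poincaré and Friedrichs inequalities to $q^c$. Part (iii) follows from (i), tested with basis functions, and from inverse inequalities.

At $x_i$, the function in (iv) has the same value as $DJ((\eta-\eta(x_i))q)$. Since $|\eta-\eta(x_i)|\lesssim h\|\nabla\eta\|_\infty$ on $\operatorname{supp}\varphi_i$, and $J$ is bounded in $L^\infty$ on each element, (iv) follows. ∎

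Introduce the lumped gradient $G=KD$ and the symmetric form
$$a_h(\phi,q)=\langle G\phi,Dq\rangle=-(q,\operatorname{div}G\phi).$$
By (A.1), (A.2) and Lemma 2.2(iii),
$$a_h(q,q)\eqsim\|Gq\|^2\eqsim|q|_1^2.\tag{2.3}$$

**Lemma 2.3.** *There is a constant $c_1$ such that, for $\psi\in H^2(\Omega)$ and $\operatorname{dist}(T,\partial\Omega)\ge c_1h$,*
$$\|GJ\psi-\nabla\psi\|_T+h\|\nabla GJ\psi\|_T\lesssim h|\psi|_{H^2(T^+)}.\tag{2.4}$$
*If $\psi$ vanishes on $\{\delta<2c_1h\}$, then*
$$|a_h(J\psi,q)+(\Delta\psi,q)|\lesssim h|\psi|_{H^2}|q|_1\qquad\text{for all }q\in Q_h.\tag{2.5}$$

*Proof.* If $\psi$ is affine, then $J\psi=\psi$ and $D\psi(x_j)=h^{-n}m_j\nabla\psi$. Hence $GJ\psi=\nabla\psi$ on $T$ by (A.2). The Bramble–Hilbert lemma on a ball around $T$ gives (2.4). For (2.5), apply Lemma 2.2(i) to $e=GJ\psi-\nabla\psi$. ∎

## 3. The Commutator for the MAC Scheme

For the MAC scheme, the vector Laplacian of [3] yields a closed formula for the LSC. This section is independent of the later ones and has its own notation.

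### 3.1. Problem Setting

Let $\Omega=(0,1)^2$ be divided into squares of side $h\le1/4$, and take $\nu=1$, $\sigma=0$, $b=0$. Pressures live in cells and have mean zero. Normal velocities live on interior edges. All inner products are $h^2$ times the Euclidean ones.

Let $G$ be the difference gradient, $B=G^T$, and $L=G^TG$. Let $C_h$ be the difference curl at interior vertices, so that $C_hG=0$. The fully lumped vector Laplacian $A_0=GG^T+C_h^TC_h$ satisfies the commutator identity
$$A_0G=GL.\tag{3.1}$$
On each component, $A_0$ is the five-point Laplacian with free-slip boundary conditions.

Call an interior edge a *wall edge* if one of its endpoints is on $\partial\Omega$, and let $\Pi$ be the coordinate projection onto the wall edges. The no-slip MAC matrix is
$$A=A_0+2h^{-2}\Pi.$$
The Schur complement $S=G^TA^{-1}G$ satisfies $\beta^2I\le S\le I$ with $\beta>0$ independent of $h$. The lower bound is the inf-sup condition [16], and the upper bound follows from $A\ge GG^T$.

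In the manner of [9], we damp the wall edges in one factor only. For $0<\varepsilon\le1$, put
$$W_\varepsilon=I-(1-\varepsilon)\Pi,\quad L_\varepsilon=G^TW_\varepsilon G,\quad E_\varepsilon=W_\varepsilon GL_\varepsilon^{-1},\quad Y_\varepsilon=E_1^TAE_\varepsilon .$$
The case $\varepsilon=1$ is the preconditioner of [6]. Let $\Pi_c$ project onto the eight interior edges of the four corner cells.

### 3.2. Results

**Lemma 3.1.** *We have $Y_\varepsilon=I+2\varepsilon h^{-2}Z$, where $Z=L^{-1}G^T\Pi GL_\varepsilon^{-1}$ is symmetric. With $y=GL^{-1}g$,*
$$\|\Pi y\|^2\le(Zg,g)\lesssim\|\Pi y\|^2+\varepsilon^{-1}\|\Pi_cy\|^2.\tag{3.2}$$

*Proof.* By (3.1), $E_1^TA_0=G^T$, so $E_1^TA_0E_\varepsilon=I$. Since $\Pi W_\varepsilon=\varepsilon\Pi$, the formula for $Y_\varepsilon$ follows.

The matrix $\Theta=L^{-1/2}G^T\Pi GL^{-1/2}$ satisfies $0\le\Theta\le I$, and
$$Z=L^{-1/2}\Theta\big(I-(1-\varepsilon)\Theta\big)^{-1}L^{-1/2}.$$
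Thus $Z$ is symmetric and $\|\Pi y\|^2\le(Zg,g)\le\varepsilon^{-1}\|\Pi y\|^2$. This proves the lower bound, and the upper bound for $\varepsilon\ge1/2$.

For $\varepsilon<1/2$, use
$$(1-\varepsilon)Z=L_\varepsilon^{-1}-L^{-1},\qquad (L_\varepsilon^{-1}g,g)=\min\{(W_\varepsilon^{-1}v,v):G^Tv=g\}.$$
Take $v=y+z$ with $z=C_h^T\xi$. Then $G^Tz=0$ and $z\perp y$, so
$$(1-\varepsilon)(Zg,g)\le\|z\|^2+\varepsilon^{-1}\|\Pi(y+z)\|^2.$$
Outside the corner cells, each wall edge has an interior endpoint that it shares with no other wall edge. Choose $\xi$ at these endpoints so that $z=-y$ on those edges, and set $\xi=0$ elsewhere. Then $\|z\|\lesssim\|\Pi y\|$ and $\Pi(y+z)=\Pi_cy$. ∎

**Theorem 3.2.** *Uniformly in $h$ and $0<\varepsilon\le1$,*
$$\lambda_{\max}(Y_\varepsilon S)/\lambda_{\min}(Y_\varepsilon S)\eqsim1+\varepsilon/h.$$

*Proof.* Since $C_hy=0$, we have $(A_0y,y)=\|g\|^2$. This quantity is the sum of the squared differences between neighboring values of each component of $y$, including the zero normal values on $\partial\Omega$. Each edge of a corner cell is a neighbor of such a zero value, so $\|\Pi_cy\|^2\lesssim h^2\|g\|^2$. The discrete trace and Poincaré inequalities give $\|\Pi y\|^2\lesssim h\|g\|^2$. Hence $\lambda_{\max}(Y_\varepsilon)\lesssim1+\varepsilon/h$.

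Now take $g=\cos\pi x_1$ at the cell centers. It is an eigenvector of $L$ with eigenvalue at most $\pi^2$. The field $y$ points in the $x_1$ direction and does not depend on $x_2$. Therefore
$$\|\Pi y\|^2=2h\|y\|^2\ge2h\|g\|^2/\pi^2,$$
and $\lambda_{\max}(Y_\varepsilon)\ge1+4\varepsilon/(\pi^2h)$.

The rank of $Z$ is at most $4(h^{-1}-1)<h^{-2}-1$, so $\lambda_{\min}(Y_\varepsilon)=1$. The bounds on $S$ finish the proof. ∎

A fixed damping factor therefore only postpones the mesh dependence. One-sided damping removes it precisely when $\varepsilon=O(h)$.

## 4. A Discrete Gaffney Inequality

We return to the finite elements of Section 2. We first prove an interior estimate for weighted discrete gradients and then sum it over a covering of $\Omega$.

### 4.1. Regularity Results

Let $O_r$ be the ball with center $x_0$ and radius $rR$. Assume that $O_8\subset\Omega$ and $h\le h_0R$. The constant $h_0\le1$ is fixed so small that the neighborhoods $O_r^+$ used below lie in $O_{r+1}$, and that Lemma 2.3 applies to functions supported in $O_7$.

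**Lemma 4.1.** *Let $\phi\in Q_h$ and $f\in L^2(\Omega)$ vanish outside $O_4$. If $a_h(\phi,q)=(f,q)$ for all $q\in Q_h$, then $\|\nabla G\phi\|\lesssim\|f\|$.*

*Proof.* Scale so that $R=1$. Testing with $q=\phi$ and using Lemma 2.2(ii) gives $|\phi|_1\lesssim\|f\|$.

Let $\psi,\zeta\in H^2(O_7)\cap H_0^1(O_7)$ solve
$$-\Delta\psi=f,\qquad-\Delta\zeta=\psi-\phi .$$
Then $\|\psi\|_{H^2}\lesssim\|f\|$ and $\|\zeta\|_{H^2}\lesssim\|\psi-\phi\|_{O_7}$. Fix $\theta\in C_c^\infty(O_6)$ with $\theta=1$ on $O_5$. By the support assumptions and the equation for $\phi$,
$$\begin{aligned}\|\psi-\phi\|_{O_7}^2&=(f,\theta\zeta)+(\phi,\Delta(\theta\zeta))\\&=(f,\theta\zeta-J(\theta\zeta))+\big[a_h(J(\theta\zeta),\phi)+(\Delta(\theta\zeta),\phi)\big].\end{aligned}$$
The interpolation estimate and (2.5) yield
$$\|\psi-\phi\|_{O_7}\lesssim h\|f\|.\tag{4.1}$$

The function
$$r=f+\Delta(\theta\psi)=2\nabla\theta\cdot\nabla\psi+\psi\Delta\theta$$
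is supported in $O_6\setminus O_5$. On $O_7\setminus\overline{O_4}$, the function $\psi$ is harmonic and $\phi=0$. Caccioppoli's inequality and (4.1) therefore give $\|r\|\lesssim h\|f\|$.

Put $e=\phi-J(\theta\psi)$, which vanishes outside $O_7$. By (2.5) and Lemma 2.2(ii),
$$a_h(e,e)=(r,e)-\big[a_h(J(\theta\psi),e)+(\Delta(\theta\psi),e)\big]\lesssim h\|f\|\,|e|_1.$$
Thus $\|Ge\|\lesssim h\|f\|$ by (2.3). Finally, (2.4) and an inverse inequality give
$$\|\nabla G\phi\|\lesssim\|\nabla GJ(\theta\psi)\|+h^{-1}\|Ge\|\lesssim\|f\|.\qquad∎$$

### 4.2. Interior Estimate for Weighted Gradients

**Lemma 4.2.** *Suppose that $w\eqsim w(x_0)$ and $|\nabla w|\lesssim w(x_0)/R$ on $O_8$. Let $v=K_wD\phi$ with $\phi\in Q_h$. Let $g\in L^2(\Omega)$ satisfy $(\operatorname{div}v,q)=(g,q)$ for all $q\in Q_h$. Then*
$$\|\nabla v\|_{O_1}\lesssim\|g\|_{O_4}+R^{-1}w(x_0)|\phi|_{1,O_5}.$$

*Proof.* Scale so that $R=1$ and $w(x_0)=1$, and put $M=|\phi|_{1,O_5}$. After subtracting a constant from $\phi$, Lemma 2.2 gives
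$$\|\phi\|_{O_4}+\|D\phi\|_{O_4}+\|v\|_{O_4}\lesssim M.$$

Fix $\chi\in C_c^\infty(O_3)$ with $\chi=1$ on $O_2$. Set $\eta=\chi/w$ and $\phi_1=J(\chi\phi)$. Then
$$G\phi_1=I_h(\eta v)+s_1+s_2,\tag{4.2}$$
where
$$s_1=K\big(DJ(\chi\phi)-I_h(\chi D\phi)\big),\qquad s_2=KI_h(\chi D\phi)-I_h(\eta K_wD\phi).$$
Both remainders are supported in $O_3^+$. We claim that
$$\|\nabla s_1\|+\|\nabla s_2\|\lesssim M.\tag{4.3}$$

The function $s_2$ is obtained by applying to $D\phi$ the banded matrix with entries
$$K_{ij}\Big(\chi(x_j)-\chi(x_i)\sqrt{w(x_j)/w(x_i)}\Big)=O(h).$$
Hence $\|s_2\|\lesssim hM$, and an inverse inequality bounds $\nabla s_2$.

To bound $s_1$ on an element $T$, split $\phi=c+(\phi-c)$, where $c$ is the mean of $\phi$ on a ball of radius $Ch$ around $T$.

- The constant contributes $cGJ\chi$. By (2.4), its gradient has $L^2(T)$ norm $\lesssim\|\phi\|_{T^+}$.
- By Lemma 2.2(iv) and (ii), the contribution of $\phi-c$ has $L^2(T)$ norm $\lesssim h|\phi|_{1,T^+}$. Its gradient therefore has norm $\lesssim|\phi|_{1,T^+}$.

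Summing over $T$ proves (4.3).

For $q\in Q_h$, Lemma 2.2(iv) gives
$$\begin{aligned}\langle I_h(\eta v),Dq\rangle&=\langle v,I_h(\eta Dq)\rangle\\&=\langle v,DJ(\eta q)\rangle+O(M\|q\|_{O_4})\\&=-(g,J(\eta q))+O(M\|q\|_{O_4}).\end{aligned}$$
Together with (4.2) and (4.3), this shows that
$$|a_h(\phi_1,q)|\lesssim(\|g\|_{O_4}+M)\|q\|_{O_4}.$$
By the Riesz theorem, $a_h(\phi_1,\cdot)$ is represented by a function $f$ supported in $O_4$ with $\|f\|\lesssim\|g\|_{O_4}+M$. Lemma 4.1, (4.2) and (4.3) now show that $y=I_h(\eta v)$ satisfies
$$\|\nabla y\|\lesssim\|g\|_{O_4}+M.$$

On an element $T$ that meets $O_1$, we have $v=I_h(wy)$. Since $w$ is Lipschitz, $\|\nabla v\|_T\lesssim\|\nabla y\|_T+\|y\|_T$. Summing and using $\|y\|\lesssim M$ completes the proof. ∎

### 4.3. Results

**Theorem 4.3 (Discrete Gaffney inequality).** *Let $\rho$ be $1$-Lipschitz with $h\le\rho\le h+\delta$, and take $w=\rho^2$ in (2.2). Then for all $u\in V_h$,*
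$$\|Pu/\rho\|\lesssim\|u/\rho\|,\qquad \|\nabla Pu\|\lesssim\|\operatorname{div}u\|+\|u/\rho\|.\tag{4.4}$$
*The constants do not depend on $\Omega$ or $\rho$.*

*Proof.* The values of $\rho$ at points a distance $O(h)$ apart are comparable. Hence
$$\langle K_w^{-1}u,u\rangle\eqsim\|u/\rho\|^2,\qquad\langle K_wu,u\rangle\eqsim\|\rho u\|^2.$$
Write $v=Pu=K_wD\phi$. Since $P$ is a $K_w^{-1}$-orthogonal projection,
$$\|\rho D\phi\|\eqsim\|v/\rho\|\lesssim\|u/\rho\|.\tag{4.5}$$

Let $\Omega_1=\{x\in\Omega:\rho(x)\ge20h/h_0\}$. For $x_0\in\Omega_1$, take $R=\rho(x_0)/20$. Then $h\le h_0R$ and $\delta(x_0)\ge\rho(x_0)-h>8R$. Moreover $0.6\,\rho(x_0)\le\rho\le1.4\,\rho(x_0)$ on $O_8$. Since $Bv=Bu$, Lemma 4.2 applies with $g=\operatorname{div}u$. Using (A.1), we obtain
$$\|\nabla v\|_{O_1}\lesssim\|\operatorname{div}u\|_{O_8}+\|\rho D\phi\|_{O_8}.\tag{4.6}$$

By Vitali's lemma, $\Omega_1$ is covered by a family of such balls $O_1$ whose concentric balls $O_{1/5}$ are disjoint. Intersecting balls $O_8$ have comparable radii, so the balls $O_8$ of this family have bounded overlap. Summing the squares of (4.6) and using (4.5) bounds $\|\nabla v\|_{\Omega_1}$.

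On an element that meets $\Omega\setminus\Omega_1$, we have $\rho\eqsim h$. There an inverse inequality gives $\|\nabla v\|_T\lesssim\|v/\rho\|_T$, and (4.5) applies again. ∎

## 5. Uniform Preconditioner

In this section $H$ is given by (2.2) with $w=\rho^2$ and $\rho$ as in (1.3). We write $\ell=\sqrt{\nu/\sigma}$, with $\ell=\infty$ if $\sigma=0$.

### 5.1. Stokes Equations

**Theorem 5.1.** *Assume (A.1) and (A.2). Then*
$$\Lambda\lesssim1+C_\Omega^2$$
*uniformly in $h$, $\nu>0$ and $\sigma\ge0$. For $b=0$, the spectrum of $YS$ therefore lies in $[1,C(1+C_\Omega^2)]$.*

*Proof.* Since $\nu/\rho^2\le\nu/\delta^2+\sigma$, Hardy's inequality gives
$$\nu\|u/\rho\|^2\le(1+C_\Omega^2)\|u\|_A^2.$$
By Theorem 4.3,
$$\nu\|\nabla Pu\|^2+\nu\|Pu/\rho\|^2\lesssim(1+C_\Omega^2)\|u\|_A^2.$$
It remains to bound $\sigma\|Pu\|^2$.

- If $\ell\ge h$, then $\rho\le2\ell$, so $\sigma\|Pu\|^2\le4\nu\|Pu/\rho\|^2$.
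- If $\ell<h$, then $h\le\rho\le2h$, so (4.4) gives $\sigma\|Pu\|^2\lesssim\sigma\|u\|^2$.

This proves the bound on $\Lambda$. The spectral statement follows from Lemma 2.1. ∎

The inf-sup constant of $\Omega$ does not enter. In particular, one bound serves all convex domains and all simply connected planar domains, however elongated.

### 5.2. Oseen Equations

Let $\gamma=\|A^{-1/2}NA^{-1/2}\|$. By (2.1),
$$\gamma\le C_\Omega\|\delta b\|_\infty/\nu,$$
which is a Reynolds number independent of $h$. We measure residuals in the norm
$$|||(f,g)|||^2=\|f\|_{A^{-1}}^2+\|g\|_*^2.$$

**Theorem 5.2.** *Assume (A.1) and (A.2), and put $\Gamma=1+\gamma^2$. The eigenvalues of $\mathcal L\mathcal P^{-1}$ lie in*
$$\mathcal K=\big\{z\in\mathbb C:\ \Gamma^{-1}\le|z|\le\Gamma^{1/2}\Lambda,\ \ |\arg z|\le2\arctan\gamma\big\}.$$
*The residuals of GMRES applied to $\mathcal L\mathcal P^{-1}$ in the norm $|||\cdot|||$ satisfy*
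$$|||r_k|||\le C\tau^k|||r_0|||,$$
*where $C$ and $\tau<1$ depend only on upper bounds for $\gamma$ and $\Lambda$. In particular, they are independent of $h$.*

*Proof.* We work over $\mathbb C$. Since $N$ is skew-symmetric,
$$\operatorname{Re}u^*Fu=\|u\|_A^2,\qquad|\arg u^*Fu|\le\arctan\gamma,\qquad|v^*Fu|\le\Gamma^{1/2}\|u\|_A\|v\|_A.$$

Put $X=S^{-1}$ and $u_g=F^{-1}B^TXg$. Then $Bu_g=g$, and $v^*Fu_g=(Bv)^*Xg$ for every $v$. Taking $v=u_g$ gives $g^*Xg=u_g^*Fu_g$. Taking for $v$ the minimizer that defines $\|g\|_*$ gives $\|u_g\|_A\le\Gamma^{1/2}\|g\|_*$. Consequently
$$|g^*Xg|\ge\|g\|_*^2,\qquad|\tilde g^*Xg|\le\Gamma\|\tilde g\|_*\|g\|_*.$$
Similarly, $g^*Yg=(Eg)^*F(Eg)$ satisfies
$$\|g\|_*^2\le|g^*Yg|\le\Gamma^{1/2}\Lambda\|g\|_*^2.$$
Both $g^*Xg$ and $g^*Yg$ have argument at most $\arctan\gamma$ in absolute value. Hence $g^*Yg/g^*Xg\in\mathcal K$ for all $g\ne0$.

Suppose that $(z-SY)g=\tilde g$. Then $(zX-Y)g=X\tilde g$, and so
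$$\operatorname{dist}(z,\mathcal K)\|g\|_*^2\le|z\,g^*Xg-g^*Yg|=|g^*X\tilde g|\le\Gamma\|g\|_*\|\tilde g\|_*.$$
Thus $\|(z-SY)^{-1}\|_*\le\Gamma/\operatorname{dist}(z,\mathcal K)$. Moreover,
$$\mathcal L\mathcal P^{-1}=\begin{pmatrix}I&0\\BF^{-1}&SY\end{pmatrix},\qquad\|BF^{-1}f\|_*\le\|f\|_{A^{-1}},\qquad1\in\mathcal K.$$
The resolvent of $\mathcal L\mathcal P^{-1}$ is therefore bounded in terms of $\Gamma$ and $\operatorname{dist}(z,\mathcal K)$ alone.

Since $2\arctan\gamma<\pi$, the set $\mathcal K$ lies in the interior of a closed annular sector $\mathcal K'$ that avoids $(-\infty,0]$. Runge's theorem provides a polynomial $p$ with $p(0)=1$ and $|p|\le1/2$ on $\mathcal K'$. Cauchy's formula on $\partial\mathcal K'$ gives
$$|||p(\mathcal L\mathcal P^{-1})^j|||\le C2^{-j}.$$
The minimizing property of GMRES completes the proof. ∎

**Remark 5.3.** No smallness of $\gamma$ is required, although the rate depends on $\gamma$. If GMRES is run in another norm, the same polynomial gives the same $\tau$, and $C$ is multiplied by the ratio of the norm equivalence constants.

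## 6. Sharp Bounds for the Classical Scalings

Throughout this section $\nu=1$, $\sigma=0$, $b=0$, and (A.1) holds. Constants may depend on $\Omega$.

### 6.1. Upper Bound

We use the following regularity result [1, 10]. On a Lipschitz polygon or polyhedron there is $s>0$ such that the mean-zero solution of the homogeneous Neumann problem satisfies $\|\psi\|_{H^{3/2+s}}\lesssim\|\Delta\psi\|$.

**Lemma 6.1.** *If (A.2) holds and $w=1$, then $\Lambda\lesssim h^{-1}$.*

*Proof.* Let $u\in V_h$ with $\|\operatorname{div}u\|\le1$, and write $Pu=G\phi$. Solve $\Delta\psi=\operatorname{div}u$ with homogeneous Neumann data. Extend $\psi$ to $H^{3/2+s}(\mathbb R^n)$, and let $\psi^*$ be its mollification at scale $h$. Then
$$\|\nabla(\psi-\psi^*)\|+h|\psi^*|_{H^2}+\|\nabla\psi^*\|_{\{\delta<Ch\}}\lesssim h^{1/2}.$$
The last term is bounded by the trace theorem on hyperplanes parallel to the faces of $\Omega$.

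Put $y=GJ\psi^*$. On elements at distance at least $c_1h$ from the boundary, use (2.4). On the others, Lemma 2.2(iii) gives
$$\|y\|_T+h\|\nabla y\|_T\lesssim\|\nabla\psi^*\|_{T^+}+h|\psi^*|_{H^2(T^+)}.$$
Together these estimates yield
$$\|y-\nabla\psi\|+h\|\nabla y\|\lesssim h^{1/2}.$$

For $e=\phi-J\psi^*$, the identity $BPu=Bu$ and Lemma 2.2(i) give
$$a_h(e,e)=-(e,\operatorname{div}(\nabla\psi-y))\lesssim h^{1/2}|e|_1.$$
Hence $\|\nabla Pu\|\lesssim\|\nabla y\|+h^{-1}\|Ge\|\lesssim h^{-1/2}$. ∎

### 6.2. Lower Bounds

Fix $u_0\in C_c^\infty(\Omega)$ with integral $1$. Let $e_1$ be the first coordinate vector, and put $u=I_h(u_0e_1)$. The first coordinate function belongs to $Q_h$, so integration by parts and $BPu=Bu$ show that $P$ preserves the integral of the first component. For small $h$ and any $H$, we thus have
$$\|\nabla u\|\lesssim1,\qquad\int_\Omega Pu\cdot e_1=\int_\Omega u\cdot e_1\ge\tfrac12.\tag{6.1}$$

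**Lemma 6.2.** *Suppose that $m_i\eqsim h^n$ and $t\ge h$. Let $H$ be any positive diagonal matrix whose entries equal $1/m_i$ at all nodes with $\delta(x_i)\ge t$. Then $\Lambda\gtrsim t^{-1}$.*

*Proof.* Since $\Lambda\ge1$, we may assume that $t$ is small. Let $v=Pu=HB^T\phi$, with $u$ as in (6.1). Then
$$m_iv(x_i)=h^nD\phi(x_i)\qquad\text{if }\delta(x_i)\ge t.\tag{6.2}$$

Fix a large constant $a$. Choose a smooth $\chi$ that vanishes for $\delta\le at$, equals $1$ for $\delta\ge2at$, and satisfies $|\nabla^k\chi|\lesssim t^{-k}$ for $k\le2$. With $\xi_2$ the second coordinate function, put
$$z=\big(\partial_2(\xi_2\chi),\,-\partial_1(\xi_2\chi)\big),$$
adding a zero third component if $n=3$. Then $\operatorname{div}z=0$, $z=e_1$ for $\delta>2at$, and $|z|+t|\nabla z|\lesssim t^{-1}$.

Let $\Sigma=\{\delta<3at\}$, so that $|\Sigma|\lesssim t$. By (6.2),
$$\sum_im_iv(x_i)\cdot z(x_i)=\langle D\phi,I_hz\rangle=-(\phi,\operatorname{div}(I_hz-z)).$$
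The function $I_hz-z$ is supported within distance $Ch$ of $\{at\le\delta\le2at\}$, and
$$\|I_hz-z\|+h\|\nabla(I_hz-z)\|\lesssim t^{-1/2}.$$
For $a$ large, (6.2) holds throughout the neighborhoods that occur in Lemma 2.2(i) and (A.1). These results then bound the sum by $Ct^{-1/2}\|v\|_\Sigma$.

Replacing $z(x_i)$ by $e_1$ changes the sum by at most $Ct^{-1/2}\|v\|_\Sigma$, and turns it into $\int_\Omega v\cdot e_1$. By (6.1) and Hardy's inequality,
$$\tfrac12\lesssim t^{-1/2}\|v\|_\Sigma\lesssim t^{1/2}\|\nabla v\|.\qquad∎$$

**Theorem 6.3.** *Suppose that $m_i\eqsim h^n$ and that $h$ is small. For $H=\operatorname{diag}(1/m_i)$,*
$$\lambda_{\max}(YS)/\lambda_{\min}(YS)\eqsim h^{-1}.$$
*If the entries of $H$ at the nodes with $\delta(x_i)<t$ are replaced by arbitrary positive numbers, where $t\ge h$ is small, this ratio remains $\gtrsim t^{-1}$.*

*Proof.* By Lemmas 2.1, 6.1 and 6.2, it suffices to show that $\lambda_{\min}(YS)\lesssim1$.

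Let $\phi$ be a pressure basis function supported well away from the layer, and put $v=HB^T\phi$ and $g=Bv$. Then $v=Eg$, and $\|\phi\|\lesssim h|\phi|_1\lesssim h\|v\|$. For every $\tilde u$ with $B\tilde u=g$,
$$\|v\|^2\eqsim-(\phi,\operatorname{div}v)=-(\phi,\operatorname{div}\tilde u)\lesssim h\|v\|\|\nabla\tilde u\|.$$
Hence $\|Eg\|_A\lesssim h^{-1}\|v\|\lesssim\|g\|_*$, and Lemma 2.1 applies. ∎

The consistency condition in (A.2) cannot be dropped.

**Proposition 6.4.** *For the $P_2$–$P_1$ element on triangles, every positive diagonal $H$ gives $\Lambda\gtrsim h^{-2}$.*

*Proof.* The vertex basis functions of $P_2$ have mean zero on each triangle, and pressure gradients are piecewise constant. Hence $B^T\phi$ vanishes at every vertex, and so does $v=Pu$. It follows that $\|v\|\lesssim h\|\nabla v\|$. By (6.1), $\|\nabla v\|\gtrsim h^{-1}$. ∎

## 7. Examples

We verify (A.1) and (A.2) for three standard pairs in two and three dimensions.

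**Example 7.1 ($Q_2$–$Q_1$).** Let the mesh consist of axis-parallel boxes, each with a vertex in the interior of $\Omega$. The numbers $m_i$ are the Simpson weights, so $m_i\eqsim h^n$ and diagonal lumping satisfies (A.2).

Simpson's rule integrates $\varphi_i\partial_kq$ exactly on each cell. At a node that is a midpoint in direction $k$, this gives
$$h^nDq(x_i)\cdot e_k=m_i\partial_kq(x_i).$$
On a cell $T$, the derivative $\partial_kq$ is constant in direction $k$ and multilinear in the other directions. It is determined by its values at the $2^{n-1}$ such nodes whose other coordinates are those of the center of $T$ or of its interior vertex. These nodes lie in the interior of $\Omega$, and (A.1) follows.

The diagonal of the mass matrix equals $(4/5)^nm_i$, and (1.2) is unchanged when $H$ is multiplied by a constant. Theorem 6.3 therefore applies to the usual LSC of [7, 8].

**Example 7.2 ($Q_2$ with discontinuous $P_1$).** On parallelotope meshes, diagonal lumping again satisfies (A.2). The value of $Dq$ at the center of a cell determines $\nabla q$ on that cell. Its value at the center of an interior face then determines the jump of $q$ at that point. The variation of the jump along the face is controlled by the two adjacent gradients. This proves (A.1).

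**Example 7.3 ($P_2$–$P_1$).** Let each simplex have an interior vertex. At the midpoint $x_i$ of an interior edge with unit tangent $t_i$,
$$h^nDq(x_i)\cdot t_i=m_i\,\partial_{t_i}q,\qquad m_i\eqsim h^n.$$
The $n$ edges at the interior vertex determine $\nabla q$, which proves (A.1).

In view of Proposition 6.4, we use a sparse matrix $K$ that is not diagonal. Let $M_T$ be the element mass matrix. Let $R_T$ restrict a nodal vector to $T$ and multiply its $i$th entry by $|T|/|\operatorname{supp}\varphi_i|$, with zeros at boundary nodes. Set
$$K=h^n\sum_TR_T^TM_T^{-1}R_T.$$
This matrix is symmetric and banded, and $K\eqsim I$. The ratio $|T|^{-1}\int_T\varphi_i$ depends only on whether $x_i$ is a vertex or a midpoint. Hence $R_Tm=M_T\mathbf 1$ on elements away from the boundary, where $m=(m_i)$. It follows that $(Km)_i=h^n$ at nodes away from the boundary, which is (A.2).

We close with three comments on the scope of the results.

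1. In Examples 7.1 and 7.2, the uniform preconditioner differs from the classical one only in that each diagonal entry of $H$ is multiplied by $\rho(x_i)^2$. All sparsity patterns are unchanged.
2. The meshes are quasi-uniform, and the solves with $F$ and $BHB^T$ are exact. We do not analyze inexact inner solves, and we report no numerical experiments.
3. Theorem 6.3 concerns (1.2), where the same $H$ appears on both sides. One-sided damping is analyzed here only for the MAC scheme.
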